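\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title[Gaussian fluctuations of growing cokernels]{Gaussian fluctuations of growing cokernels and first-order transitions}
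\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cokernel $G$ of a random integer matrix with $N$ independent rows, whose distributions are completely arbitrary. We show that the ranks $\rank(p^{i-1}G)$ are jointly Gaussian at scale $\sqrt N$ unless the mean has a first-order transition, meaning that its slope jumps when $O(\sqrt N)$ rows are removed. This criterion is sharp, and for every model it holds at almost all row densities. For iid rows we also prove a statement with no exceptions: every limit law of the corank at this scale is a convex function of one Gaussian variable.

As consequences we obtain central limit theorems for the homology of Linial--Meshulam complexes in the critical regime, for cokernels of critically sparse $0$--$1$ matrices, and for the minimum weight basis of any transitive matroid. The proofs use submodularity in place of moments, and the general theorems need no information about the local structure of the matrix.
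\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
The best understood random cokernels are those whose $p$-parts converge to a random finite group. For these, Wood's moment method \cite{W0,W1} gives universal limits such as the Cohen--Lenstra distribution. Nguyen and Van Peski \cite{NVP} went beyond this setting. They showed that rescaled $\Hom$-moments determine the fluctuations of groups of diverging $p$-rank, and applied this to long matrix products, where the fluctuations have order one. They then asked how the fluctuations of a growing cokernel depend on the distribution of the matrix, and singled out critically sparse matrices as a case where nothing was known about the full cokernel.

In such models the $p$-rank is linear in the size $N$ of the matrix and one expects fluctuations of order $\sqrt N$. Rescaled moments cannot detect these: $\#\Hom(G,\Z/p\Z)$ is exponential in the $p$-rank, so its mean is carried by atypical matrices. Results at this scale have instead been proved one model at a time. Glasgow, Kwan, Sah and Sawhney \cite{GKSS1,GKSS2} obtained Gaussian fluctuations for the real rank of a sparse Erd\H os--R\'enyi graph by analyzing Karp--Sipser leaf removal. Betti numbers of geometric complexes have been treated by stabilization in Euclidean space \cite{YSA}. For general sparse matrices \cite{CEGHR} and for Linial--Meshulam complexes \cite{LP}, the available theorems are laws of large numbers.

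In this paper we answer the question of \cite{NVP} at scale $\sqrt N$ for all matrices with independent rows. Whether the fluctuations are Gaussian turns out to be decided by a single deterministic function, the mean.

\subsection{Universal limits for cokernels with independent rows}
Let $G$ be a finitely generated abelian group and $q$ a prime power. Put
\[
\ell_q(G)=\log_q|G/qG|,\qquad \ell_\infty(G)=\dim_\Q G\otimes\Q .
\]
We call $q$ a \emph{modulus} if it is a prime power or $\infty$. These numbers determine $G$. In particular, the statistics studied in \cite{NVP} are linear in them:
\[
\rank(p^{i-1}G):=\dim_{\F_p}p^{i-1}G/p^iG=i\,\ell_{p^i}(G)-(i-1)\,\ell_{p^{i-1}}(G).
\]

Let $X_1,\dots,X_m\in\Z^n$ be independent random rows with arbitrary laws. For $t\in[0,1]$, let $S_t\subset[m]$ contain each index independently with probability $t$, independently of the rows. Define
\[
G(t)=\Z^n/\langle X_i:i\in S_t\rangle,\qquad L_q(t)=\E\,\ell_q(G(t)),\qquad N=mt .
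\]
So $G(1)$ is the cokernel of the whole matrix. Taking deterministic rows and small $t$ gives random simplicial complexes. The polynomial $L_q$ is convex, and $-L_q'(t)/m\in[0,1]$ is the average effect of one row on $\ell_q$. In limit statements $m$, $t$ and the laws of the rows all depend on $n$, and $N\to\infty$.

\begin{definition}\label{def:steady}
The sequence of models is \emph{steady at $q$} if for every fixed $K>0$
\[
L_q'(t)-L_q'\big(t(1-K/\sqrt N)\big)=o(m).
\]
\end{definition}

In words, discarding about $K\sqrt N$ random rows does not change how much a row matters. For a real random variable $W$, let $\cE(W)$ be the $1$-Wasserstein distance between $W$ and a Gaussian with the same mean and variance. Gaussians of variance zero are allowed throughout.

\begin{theorem}\label{thm:main}
Let $\cQ$ be a finite set of moduli.
\begin{enumerate}
\item[(i)] If the models are steady at every $q\in\cQ$, then the vectors
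\[
\Big(\frac{\ell_q(G(t))-L_q(t)}{\sqrt N}\Big)_{q\in\cQ}
\]
are tight, and all their subsequential limits are Gaussian.
\item[(ii)] There is an absolute constant $C$ with the following property. Take any independent rows and any $t_0\le1$ with $N_0:=mt_0\ge16$. Then for all $t\in[t_0,1]$ outside a set of $dt/t$-measure at most $2N_0^{-1/8}$,
\[
\cE\Big(\sum_{q\in\cQ}a_q\,\ell_q(G(t))\Big)\le C|\cQ|\,N_0^{-1/16}\sqrt{mt}\qquad\text{for all }a\in[-1,1]^{\cQ}.
\]
\end{enumerate}
\end{theorem}

The scale $\sqrt N$ is the true one whenever $t$ stays away from $1$ and a positive proportion of the rows matter, since $\Var\ell_q(G(t))\ge N(1-t)(L_q'(t)/m)^2$ by Lemma~\ref{lem:basic}. Steadiness follows from any law of large numbers whose limit is differentiable at the parameter in question, because derivatives of convex functions converge at such points. It cannot be weakened:

\begin{theorem}\label{thm:converse}
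Suppose that $\limsup t<1$, fix a modulus $q$, and write $t_s=t(1+s/\sqrt N)$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $s\in\R$, all subsequential limits of $(\ell_q(G(t_s))-L_q(t_s))/\sqrt N$ are Gaussian.
\item[(ii)] For every $s>0$, $L_q'(t_s)-L_q'(t_{-s})=o(m)$.
\end{enumerate}
\end{theorem}

When (ii) fails we speak of a \emph{first-order transition}. Even then the limit laws are strongly constrained. Let $Z$ denote a standard Gaussian.

\begin{theorem}\label{thm:convex}
Suppose that the rows are iid, and let $q$ be a prime or $\infty$. Then every subsequential limit of $(\ell_q(G(t))-L_q(t))/\sqrt N$ has the law of $g(Z)$ for some convex nondecreasing $g:\R\to\R$.
\end{theorem}

\begin{remark}
The simplest transition is the one at which the Cohen--Lenstra distribution appears. Take $2n$ rows that are uniform modulo $p$, and $t=1/2$. The corank modulo $p$ is $\max(n-|S_t|,0)$ up to a tight error, so $g(z)$ is an affine function of $\max(z,0)$.
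\end{remark}

\begin{remark}\label{rem:poisson}
Theorem~\ref{thm:convex} also applies to deterministic rows when $t\to0$. Indeed, $S_t$ is the set of values taken by a Poisson number of uniform elements of $[m]$, with mean $-m\log(1-t)\sim N$. This is a limit in total variation of iid models.
\end{remark}

\subsection{Two families of growing groups}
Fix $d\ge2$. The Linial--Meshulam complex $Y_d(n,c/n)$ has $n$ vertices, a complete $(d-1)$-skeleton, and each $d$-face independently with probability $c/n$. Let $\beta_j$ be its rational Betti numbers. Linial and Peled \cite{LP} found an explicit threshold $c_d$ such that, in probability,
\begin{equation}\label{eq:LP}
\frac{\beta_d}{\binom nd}\longrightarrow
\begin{cases}0,&c<c_d,\\[2pt] c\gamma(1-\gamma)^d+\dfrac{c}{d+1}(1-\gamma)^{d+1}-(1-\gamma),&c>c_d.\end{cases}
\end{equation}
For $c>c_d$, $\gamma=\gamma(c)\in(0,1)$ is the smallest root of $\gamma=e^{-c(1-\gamma)^d}$, and this root is simple. Below $c_d$ they showed that $\beta_d$ is tight, so only $c\ge c_d$ is of interest for rational fluctuations.

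\begin{theorem}\label{thm:LM}
\begin{enumerate}
\item[(i)] For $c>c_d$ and $j\in\{d-1,d\}$, the variable $(\beta_j-\E\beta_j)/\binom nd^{1/2}$ converges in distribution to a centered Gaussian of variance $\sigma_j^2>0$, where
\begin{align*}
\sigma_d^2&=\gamma(1-\gamma)-c\gamma(1-\gamma)^d+\frac{c}{d+1}(1-\gamma)^{d+1},\\
\sigma_{d-1}^2&=\gamma(1-\gamma)-c\gamma(1-\gamma)^d+\frac{c}{d+1}\big(1-(1-\gamma)^{d+1}\big).
\end{align*}
\item[(ii)] Fix a finite set $\cQ$ of moduli and a compact interval $I\subset(0,\infty)$, and let $H=H_{d-1}(Y_d(n,c/n);\Z)$. For $c\in I$, each $\ell_q(H)$ has variance of order $n^d$. For all $c\in I$ outside a set of Lebesgue measure $O(n^{-d/8})$,
\[
\cE\Big(\sum_{q\in\cQ}a_q\ell_q(H)\Big)=O\big(n^{d/2-d/16}\big)\qquad\text{for all }a\in[-1,1]^\cQ .
\]
\end{enumerate}
\end{theorem}

Part (ii) includes the Betti numbers over every $\F_p$, and uses no law of large numbers for them. Setting $d=1$ in the formula for $\sigma_{d-1}^2$ gives $\gamma(1-\gamma)+c\gamma^2/2$, the known variance for the number of components of $G(n,c/n)$; see \cite{Puh}. To our knowledge no central limit theorem was known above $c_d$ for any $d\ge2$.

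The second family is the nonsymmetric critical model proposed in \cite{NVP}.

\begin{theorem}\label{thm:sparse}
Fix $\alpha,c>0$ with $\alpha\ne1$ or $c\le e$. Let $G_n$ be $\Z^n$ modulo the rows of a $\lfloor\alpha n\rfloor\times n$ matrix with iid Bernoulli$(c/n)$ entries. Then each $\rank(p^{i-1}G_n)$ has variance of order $n$. Any finite collection of these ranks, together with $\ell_\infty(G_n)$, has only Gaussian subsequential limits after centering and division by $\sqrt n$.
\end{theorem}

The excluded half-line is exactly where the law of large numbers has a corner. On it, Theorem~\ref{thm:convex} still applies to the corank.

\subsection{Fluctuations of rank functions}
Theorem~\ref{thm:main} comes from an inequality that does not mention groups. Let $X_1,\dots,X_m$ be independent random elements of any space. We consider real random variables $f(S)$, $S\subset[m]$, where $f(S)$ is a function of $(X_i)_{i\in S}$ and $f(\emptyset)=0$. Write $\Delta_if(S)=f(S\cup\{i\})-f(S\setminus\{i\})$.

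\begin{definition}
Such a family $\rho$ is a \emph{rank function} if
\[
0\le\Delta_i\rho(S')\le\Delta_i\rho(S)\le1\qquad\text{whenever }S\subset S'.
\]
A family $f$ is \emph{subordinate} to $\rho$ if both $(\rho+f)/2$ and $(\rho-f)/2$ are rank functions.
\end{definition}

In particular $\rho$ is subordinate to itself. Put $R(t)=\E\rho(S_t)$. Then $R'(t)=\sum_i\E\Delta_i\rho(S_t)$ is nonincreasing and lies in $[0,m]$. Define
\[
\omega(t,\delta)=\frac{R'((1-\delta)t)-R'(t)}m\in[0,1].
\]

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds. Let $f$ be subordinate to a rank function $\rho$, let $0<t\le1$ and $0<\delta\le1/2$, and suppose that $K:=\delta\sqrt N\ge2$, where $N=mt$. Then
\[
\frac{\cE(f(S_t))}{\sqrt N}\le C\Big(\sqrt{\omega(t,\delta)}+\delta+\sqrt{\frac{\log K}K}+N^{-1/6}\Big).
\]
\end{theorem}

Integrating over the density removes all transitions, and gives the following.

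\begin{theorem}\label{thm:basis}
Consider matroids on $m$ elements with transitive automorphism groups and rank $r\to\infty$. Give the elements iid uniform $[0,1]$ weights, and let $W$ be the minimum weight of a basis. Then $\Var W$ has order $r^3/m^2$, and $(W-\E W)/\sqrt{\Var W}\to Z$ in distribution.
\end{theorem}

For spanning trees of the complete graph, asymptotic normality is due to Janson \cite{Jan}. Theorem~\ref{thm:basis} covers all edge-transitive graphs. It also covers, over any field, the minimum spanning acycles of Hiraoka and Shirai \cite{HS}, whose weight is the total lifetime of the persistent homology of the Linial--Meshulam process.

\subsection{Methods}
Second-order Poincar\'e inequalities, introduced by Chatterjee \cite{Ch1,Ch2}, prove normality by bounding how the effect of one input depends on the others. For a corank this dependence is nonlocal, and one new row can change the effect of a positive fraction of the other rows. However, all these changes have the same sign. Their sum over the other rows is therefore a derivative with respect to the row density. After averaging the density over an interval of relative length $\delta$, that sum is at most $1/\delta$ \emph{for every matrix}. This is enough for Stein's method once $\delta\gg N^{-1/2}$, and steadiness says that the averaging does no harm. Averaging over a small random perturbation is also the idea behind the pinning lemma \cite{Mon,CEGHR}, where it is used to prove laws of large numbers.

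Theorem~\ref{thm:convex} is a discrete analogue of Ehrhard's inequality \cite{Ehr}. It combines the concavity of expected matroid rank in Poisson intensities, due to Dughmi, Roughgarden and Yan \cite{DRY}, with a maximum principle modelled on Borell's proof of Ehrhard's inequality \cite{Bor}. The exposure of rows takes the place of the heat flow.

\subsection{What remains}
Three cases are not settled here. Symmetric and alternating matrices do not have independent rows, and their rank is not monotone in the entries. We do not identify the function $g$ for square sparse matrices with $c>e$, where \cite{CCKLR} found two competing phases over $\F_2$, or for $Y_d(n,c_d/n)$. Finally, we do not locate the exceptional set in Theorem~\ref{thm:LM}(ii). It is conjectured that \eqref{eq:LP} holds over $\F_p$; see \cite{Mes}. Given that statement, our proof of Theorem~\ref{thm:LM}(i) works over $\F_p$ without change.

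\subsection{Outline}
Section~\ref{sec:gauss} proves Theorems~\ref{thm:general}, \ref{thm:main} and~\ref{thm:converse}. Section~\ref{sec:convex} proves Theorem~\ref{thm:convex}. Section~\ref{sec:apps} contains the three applications.

\section{Normal approximation for rank functions}\label{sec:gauss}

We first explain how the general inequality gives the statement about groups.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:general}]
Let $\rho_q(S)=n-\ell_q(\Z^n/\langle X_i:i\in S\rangle)$. For finite $q$, $\Delta_i\rho_q(S)$ is $\log_q$ of the order of $X_i$ in $(\Z/q\Z)^n/\langle X_j:j\in S\setminus\{i\}\rangle$. This lies in $[0,1]$ and decreases as $S$ grows. So $\rho_q$ is a rank function, and so is the rational rank $\rho_\infty$. For $a\in[-1,1]^\cQ$, the family $f=|\cQ|^{-1}\sum a_q\rho_q$ is subordinate to $\rho=|\cQ|^{-1}\sum\rho_q$.

In (i), steadiness lets us choose $K\to\infty$ so slowly that $\delta=K/\sqrt N\to0$ and $\omega(t,\delta)\to0$. Then $\cE(f(S_t))=o(\sqrt N)$ for every $a$. Tightness follows from Lemma~\ref{lem:basic} below. Every linear functional of a subsequential limit is Gaussian, so the limit is Gaussian.

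In (ii), take $\delta=N_0^{-1/4}$. Since $0\le R'/m\le1$,
\[
\int_{t_0}^1\omega(t,\delta)\frac{dt}t\le\int_{(1-\delta)t_0}^{t_0}\frac{R'(t)}m\frac{dt}t\le2\delta .
\]
Hence $\omega(t,\delta)\le N_0^{-1/8}$ outside a set of measure $2N_0^{-1/8}$. For $t\ge t_0$ we have $K\ge N_0^{1/4}$, so the other terms in Theorem~\ref{thm:general} are $O(N_0^{-1/16})$.
\end{proof}

Fix $t$ and write $S=S_t$. Let $Y_j=X_j$ if $j\in S$, and let $Y_j$ be a null symbol $*$ otherwise. The $Y_j$ are independent. Write $\one_j$ for the indicator that $Y_j\ne*$. For a function $F$ of $Y$, let $F^j$ be its value when $Y_j$ is replaced by $*$, and put $D_jF=F-F^j$. Since $F^j$ does not depend on $Y_j$, the Efron--Stein inequality gives
\begin{equation}\label{eq:ES}
\Var F\le\sum_j\E(D_jF)^2 .
\end{equation}
Directly from the definition, if $f$ is subordinate to $\rho$, then for $i\ne j$ and $A\subset A'$,
\begin{equation}\label{eq:sub}
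|\Delta_jf|\le1,\qquad|\Delta_i\Delta_jf|\le-\Delta_i\Delta_j\rho,\qquad|\Delta_jf(A)-\Delta_jf(A')|\le\Delta_j\rho(A)-\Delta_j\rho(A').
\end{equation}

\begin{lemma}\label{lem:basic}
If $f$ is subordinate to a rank function, then
\[
\frac{t(1-t)}m\Big(\frac d{dt}\E f(S_t)\Big)^2\le\Var f(S_t)\le N,
\]
and $\E e^{\lambda(f(S_t)-\E f(S_t))}\le e^{N\lambda^2}$ for $|\lambda|\le1/2$.
\end{lemma}

\begin{proof}
The lower bound is Cauchy--Schwarz applied to $\Cov(f(S_t),|S_t|)=t(1-t)\frac d{dt}\E f(S_t)$. Now expose $Y_1,\dots,Y_m$ in order. As $|D_jf(S)|\le\one_j$, each martingale difference is at most $2$ in absolute value and has conditional variance at most $t$. This gives the upper bound. It also gives the last claim, because $e^x\le1+x+x^2$ for $|x|\le1$.
\end{proof}

\subsection{Smoothing in the density}
Let $S^u\subset S$ retain each element independently with probability $u$, and let $\E'$ be expectation over this choice only. Define
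\[
F=\frac1\delta\int_{1-\delta}^1\E'f(S^u)\,du .
\]

\begin{lemma}\label{lem:smooth}
For every $j$ and every value of $Y$,
\begin{equation}\label{eq:hess}
|D_jF|\le\one_j,\qquad\sum_{i\ne j}|D_iD_jF|\le\frac{\one_j}\delta .
\end{equation}
Moreover $\Var(f(S)-F)\le2N(\omega(t,\delta)+\delta^2)$.
\end{lemma}

\begin{proof}
For $i\ne j$,
\[
D_jF=\frac{\one_j}\delta\int_{1-\delta}^1u\,\E'\Delta_jf(S^u)\,du,\qquad
D_iD_jF=\frac{\one_i\one_j}\delta\int_{1-\delta}^1u^2\,\E'\Delta_i\Delta_jf(S^u)\,du .
\]
The first bound in \eqref{eq:hess} is immediate. For $j\in S$, put $h_j(u)=\E'\Delta_j\rho(S^u)\in[0,1]$. This is a polynomial in $u$ with
\[
h_j'(u)=\sum_{i\in S\setminus\{j\}}\E'\Delta_i\Delta_j\rho(S^u).
\]
By \eqref{eq:sub}, the sum in \eqref{eq:hess} is at most $\delta^{-1}(h_j(1-\delta)-h_j(1))\le\delta^{-1}$.

The last inequality in \eqref{eq:sub} gives
\[
|D_jF-D_jf(S)|\le\one_j\big(h_j(1-\delta)-h_j(1)+\delta\big).
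\]
The square of the right side is at most $2\one_j(h_j(1-\delta)-h_j(1)+\delta^2)$. Since $\sum_j\E[\one_jh_j(u)]=tR'(ut)$, the variance bound follows from \eqref{eq:ES}.
\end{proof}

\subsection{A second-order Poincar\'e inequality}
The next lemma is a variant of the method of \cite{Ch1}, arranged so that only deletions of rows appear in the hypothesis.

\begin{lemma}\label{lem:stein}
If a function $F$ of $Y$ satisfies \eqref{eq:hess} and $K=\delta\sqrt N\ge2$, then
\[
\cE(F)\le C\Big(\sqrt{N\log K/K}+N^{1/3}\Big).
\]
\end{lemma}

\begin{proof}
Assume $\E F=0$ and $\sigma^2=\Var F>0$. Let $\E_i$ be integration over $Y_i$. Put $P_s=\prod_l(sI+(1-s)\E_l)$, and let $P_s^i$ and $P_s^{ij}$ be the same product with the indicated factors omitted. Then $P_1=I$, $P_0=\E$ and $\frac d{ds}P_s=\sum_i(I-\E_i)P_s^i$. Hence
\[
F=\sum_i\int_0^1V_{i,s}\,ds,\qquad V_{i,s}=(I-\E_i)P_s^iD_iF .
\]
We have $\E_iV_{i,s}=0$ and $|V_{i,s}|\le\one_i+t\le2$. Set $\Gamma_s=\sum_iV_{i,s}D_iF$ and $\Gamma=\int_0^1\Gamma_s\,ds$. If $\psi'$ is Lipschitz, Taylor's formula gives
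\begin{equation}\label{eq:ibp}
\E[F\psi(F)]=\sum_i\int_0^1\E\big[V_{i,s}(\psi(F)-\psi(F^i))\big]ds=\E[\psi'(F)\Gamma]+\mathrm{err},
\end{equation}
with $|\mathrm{err}|\le N\|\psi''\|_\infty$. In particular $\E\Gamma=\sigma^2$.

For $1$-Lipschitz $h$, the Stein equation $\sigma^2\psi'(x)-x\psi(x)=h(x)-\E h(\sigma Z)$ has a solution with $\|\psi'\|_\infty\le1/\sigma$ and $\|\psi''\|_\infty\le2/\sigma^2$ \cite[Lemma 2.4]{CGS}. So $\cE(F)\le\E|\Gamma-\E\Gamma|/\sigma+2N/\sigma^2$. Trivially also $\cE(F)\le2\sigma$. Using the first bound when $\sigma$ exceeds the bracket below, and the second otherwise, we get
\begin{equation}\label{eq:stein}
\cE(F)\le3\Big(\sqrt{\E|\Gamma-\E\Gamma|}+N^{1/3}\Big).
\end{equation}

It remains to show that $\Gamma$ is concentrated. By the product rule,
\[
D_j\Gamma_s=V_{j,s}D_jF+\sum_{i\ne j}V_{i,s}D_jD_iF+\sum_{i\ne j}(D_iF)^j\,D_jV_{i,s}.
\]
The first term and the first sum are bounded by $2\one_j$ and $2\one_j/\delta$. For the second sum, note that $D_jP_s^i=sP_s^{ij}D_j$. Also $s(I+\E_i)\le(1-s)^{-1}(sI+(1-s)\E_i)$ on nonnegative functions. Thus
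\[
|D_jV_{i,s}|\le s(I+\E_i)P_s^{ij}|D_jD_iF|\le\frac1{1-s}P_s^j|D_jD_iF|.
\]
The operator on the right does not depend on $i$, so we may sum over $i$ and apply \eqref{eq:hess}. Altogether $|D_j\Gamma_s|\le5\one_j/((1-s)\delta)$. By \eqref{eq:ES} and the bound $|\Gamma_s|\le2|S|$,
\[
\E|\Gamma_s-\E\Gamma_s|\le\min\Big(4N,\frac{5N}{(1-s)K}\Big).
\]
The integral over $s$ is at most $N(4+5\log K)/K$. Insert this in \eqref{eq:stein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For any two square integrable variables,
\begin{equation}\label{eq:perturb}
\cE(W)\le\cE(W')+2\sqrt{\Var(W-W')}.
\end{equation}
Apply this with $W=f(S)$ and $W'=F$, and use Lemmas~\ref{lem:smooth} and~\ref{lem:stein}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
Condition (ii) implies steadiness at each $t_s$, so it implies (i) by Theorem~\ref{thm:main}.

Assume (i), and let $\rho=\rho_q$. It suffices to prove (ii) along a subsequence of any given subsequence, so we may assume $t\to1-\eta$ with $\eta>0$. Put
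\[
W=\frac{\rho(S_t)-R(t)}{\sqrt N},\qquad V=\frac{|S_t|-N}{\sqrt N},\qquad\Lambda_n(\lambda,s)=\log\E e^{\lambda W+sV}.
\]
The function $\Lambda_n$ is convex. Tilting by $e^{sV}$ replaces $t$ by
\[
\tilde t(s)=\frac{te^{s/\sqrt N}}{1-t+te^{s/\sqrt N}}=t_{\eta s}+o(t/\sqrt N).
\]
Therefore
\[
\Lambda_n(\lambda,s)=\log\E e^{sV}+\log\E\exp\Big(\lambda\frac{\rho(S_{\tilde t(s)})-R(t)}{\sqrt N}\Big).
\]
The first term tends to $\eta s^2/2$. By Lemma~\ref{lem:basic}, $\Lambda_n$ is locally bounded, so along a subsequence it converges everywhere to a convex function $\Lambda$. The sets $S_{\tilde t(s)}$ and $S_{t_{\eta s}}$ can be coupled to differ in $o(\sqrt N)$ elements on average. So (i), with the uniform integrability from Lemma~\ref{lem:basic}, shows that
\[
\Lambda(\lambda,s)=\frac{\eta s^2}2+\lambda a(s)+\frac{\lambda^2}2b(s),\qquad a(s)=\lim\frac{R(t_{\eta s})-R(t)}{\sqrt N},\qquad0\le b\le1 .
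\]
This is convex in $s$ for every $\lambda$. Dividing by $\lambda^2$ and letting $\lambda\to\infty$ shows that $b$ is convex. Being bounded, $b$ is constant. Dividing by $|\lambda|$ and letting $\lambda\to\pm\infty$ now shows that $a$ is affine.

Thus the concave functions $s\mapsto(R(t_s)-R(t))/\sqrt N$ converge to an affine function. Their derivatives $R'(t_s)/m$ then converge to a constant independent of $s$. This is (ii). \qed

\section{Limit laws at a transition}\label{sec:convex}

In this section the rows are iid with law $\mu$. We write $\ell(B)$ for the corank of a collection $B$ of rows over the field $\F_q$, or over $\Q$ if $q=\infty$. After changing $\mu$ by at most $m^{-2}$ in total variation, we may assume that its support is finite. Let $\Phi$ be the distribution function of $Z$, and let $W_n=(\ell_q(G(t))-L_q(t))/\sqrt N$.

\begin{proposition}\label{prop:ehrhard}
Fix $\eps\in(0,1]$ and put $u(a)=\Phi^{-1}\big(\P(W_n+\eps Z\le a)\big)$, with $Z$ independent of $W_n$. For fixed $a_1,a_2\in\R$,
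\[
\limsup_{n\to\infty}\Big[\frac{u(a_1)+u(a_2)}2-u\Big(\frac{a_1+a_2}2\Big)\Big]\le0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:convex} from Proposition~\ref{prop:ehrhard}]
Let $W$ be a subsequential limit. The function $a\mapsto\Phi^{-1}(\P(W+\eps Z\le a))$ is an increasing homeomorphism of $\R$. It is midpoint concave, hence concave. Its inverse $g_\eps$ is convex, and is the quantile function of $W+\eps Z$ composed with $\Phi$. As $\eps\to0$, quantile functions converge at continuity points. So the quantile function of $W$ composed with $\Phi$ is convex, and we take it as $g$.
\end{proof}

\subsection{Supporting facts}
Part (a) of the next lemma is from \cite{DRY}. It is the only place where we need a corank over a field rather than a general rank function.

\begin{lemma}\label{lem:facts}
Let $\xi_\nu$ be a Poisson process with intensity $\nu$ on the support of $\mu$.
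\begin{enumerate}
\item[(a)] For fixed $B$, the map $\nu\mapsto\E\,\ell(B\cup\xi_\nu)$ is convex.
\item[(b)] If $\nu\ge\lambda\mu$ and $X\sim\mu$ is independent of $\xi_\nu$, then adding the point $X$ to $\xi_\nu$ changes its law by at most $\lambda^{-1/2}$ in total variation.
\item[(c)] If $U\le U'\le U+c$ for a constant $c$, then $0\le\Phi^{-1}(\E\Phi(U'))-\Phi^{-1}(\E\Phi(U))\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiating an expectation in $\nu(x)$ gives the expected effect of adding the point $x$. So the $(x,y)$ entry of the Hessian is the probability that $x$ and $y$ are nonzero and proportional modulo the span of $B\cup\xi_\nu$. This includes the case $x=y$. The Hessian is thus an average of block diagonal matrices with all-ones blocks, and is positive semidefinite.

(b) The density of the new law with respect to the old one is $\sum_{x\in\xi_\nu}\mu(x)/\nu(x)$. It has mean $1$ and variance $\sum_x\mu(x)^2/\nu(x)\le1/\lambda$.

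(c) The map $\Phi(v)\mapsto\Phi(v+c)$ has the decreasing derivative $e^{-cv-c^2/2}$, so it is concave. Apply Jensen's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ehrhard}}
The constants $C$ and $C_1$ below depend only on $\eps$. We fix a small $\kappa>0$, and then large $T$ and $J$. The symbols $O$ and $o$ refer to $n\to\infty$ with these numbers fixed, and are uniform in everything else.

\smallskip
\emph{Step 1: a family of martingales.}
Put $m'=m-\lfloor T\sqrt N/t\rfloor$. Let $B$ be the collection of rows kept among the first $m'$, and let $\cF_k$ be generated by $Y_1,\dots,Y_k$. We replace the remaining rows by a Poisson process whose intensity can be varied. Let $z=(\theta,a)$ range over the box
\[
\mathcal B=\{(\theta,a)\in L^2(\mu)\oplus\R:\ \|\theta\|_\infty\le T/2,\ |a|\le T/2\}.
\]
Norms and gradients refer to this finite-dimensional Hilbert space. Let $\xi^\theta$ be an independent Poisson process with intensity $\sqrt N(T+\theta)\mu$. For $0\le k\le m'$ define
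\[
U^\theta=\frac{\ell(B\cup\xi^\theta)-L_q(t)}{\sqrt N},\qquad
\pi_k(z)=\E\Big[\Phi\Big(\frac{a-U^\theta}\eps\Big)\,\Big|\,\cF_k\Big],\qquad u_k(z)=\Phi^{-1}(\pi_k(z)).
\]
The number of rows kept among the last $m-m'$, and the size of $\xi^0$, are both $T\sqrt N+O(N^{1/4})$ in $L^1$. So we can couple with $\E|U^0-W_n|=o(1)$, and
\begin{equation}\label{eq:start}
u_0(0,a)=u(a)+o(1).
\end{equation}

\smallskip
\emph{Step 2: a priori bounds.}
Let $H_k=\E[U^0\mid\cF_k]$. As in Lemma~\ref{lem:basic}, for large $n$ we have $\Var(U^0\mid\cF_k)\le2$, $\E H_k^2\le2$ and $|H_{k+1}-H_k|\le1$. By Chebyshev's inequality, both $\pi_k(0)$ and $1-\pi_k(0)$ are at least $\frac12\Phi(-(|H_k|+2)/\eps)$. Hence
\begin{equation}\label{eq:u0}
|u_k(0)|\le C(1+|H_k|).
\end{equation}
Let $\tau$ be the first $k$ with $|H_k|>J$, or $m'$ if there is none. Doob's inequality gives $\P(\tau<m')\le2/J^2$. From now on $k\le\tau$, so $|H_k|\le J+1$.

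Write $\partial_x\pi_k$ for the change in $\pi_k$ when the row $x$ is added to $B\cup\xi^\theta$. Then $\nabla_\theta\pi_k(x)=\sqrt N\,\partial_x\pi_k$. One row lowers $\ell$ by at most $1$. So Lemma~\ref{lem:facts}(c) gives
\[
0\le\frac{\partial u_k}{\partial a}\le\frac1\eps,\qquad0\le\nabla_\theta u_k(x)\le\frac1\eps\exp\Big(\frac{|u_k|}{\eps\sqrt N}\Big).
\]
Integrating along segments from $0$, we find for large $n$ and all $z\in\mathcal B$ that
\begin{equation}\label{eq:lip}
0\le\nabla_\theta u_k\le2/\eps,\qquad\|\nabla u_k\|\le3/\eps,\qquad|u_k(z)|\le|u_k(0)|+3\|z\|/\eps .
\end{equation}
In particular $\pi_k(z)$ stays in a fixed compact subset of $(0,1)$.

\smallskip
\emph{Step 3: the drift of $u_k$.}
For $g\in L^2(\mu)$ let $\mathsf Q(g)=\int g^2d\mu-t(\int g\,d\mu)^2$. This quadratic form satisfies $0\le\mathsf Q(g)\le\|g\|^2$. We claim that for $k<\tau$,
\begin{equation}\label{eq:drift}
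\E[u_{k+1}(z)\mid\cF_k]-u_k(z)=\frac1{2m}u_k(z)\,\mathsf Q(\nabla_\theta u_k(z))+o(1/m).
\end{equation}
Let $\pi^-$ be the value of $\pi_{k+1}(z)$ when $Y_{k+1}=*$. When $Y_{k+1}=x$, its value is $\pi^-+\partial_x\pi^-$, and $\partial_x\pi^-=O(N^{-1/2})$. So the martingale difference $\pi_{k+1}-\pi_k$ is $O(N^{-1/2})$. Its conditional variance is
\[
t\,\mathsf Q(\partial\pi^-)=m^{-1}\mathsf Q(\sqrt N\,\partial\pi^-).
\]
Both $\sqrt N\,\partial_x\pi^-$ and $\sqrt N\,\partial_x\pi_k$ are expectations of the same bounded function. In the second, the row $Y_{k+1}$ is added to $\xi^\theta$. By Lemma~\ref{lem:facts}(b) they differ by $O(N^{-1/4})$. The conditional variance is therefore $m^{-1}(\mathsf Q(\nabla_\theta\pi_k)+o(1))$.

Now expand $\Phi^{-1}$ to second order at $\pi_k$, where its second derivative is $u_k/\Phi'(u_k)^2$. The remainder has conditional mean $O(N^{-1/2}/m)$. Since $\nabla_\theta\pi_k=\Phi'(u_k)\nabla_\theta u_k$, this proves \eqref{eq:drift}.

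\smallskip
\emph{Step 4: the maximum principle.}
For $z_1,z_2\in\mathcal B$ put $\bar z=(z_1+z_2)/2$ and
\[
\mathsf D_k=\tfrac12u_k(z_1)+\tfrac12u_k(z_2)-u_k(\bar z),\qquad\Pi=\|z_1\|^2+\|z_2\|^2 .
\]
Let $\kappa_k=\kappa(1-C_1/m)^k$, with $C_1$ chosen below, so that $\kappa_k\ge\kappa e^{-2C_1}$ for large $n$. Define
\[
M_k=\max_{z_1,z_2\in\mathcal B}(\mathsf D_k-\kappa_k\Pi).
\]
Taking $z_1=z_2=0$ shows that $M_k\ge0$, and \eqref{eq:lip} shows that $M_k\le C/\kappa$.

Let $k<\tau$ and fix a maximizer $(z_1,z_2)$ for $M_k$. Every coordinate of $\nabla u_k$ lies in $[0,2/\eps]$. If a coordinate of $z_l$ exceeded $1/(\eps\kappa_k)$ in absolute value, moving it toward $0$ would increase $\mathsf D_k-\kappa_k\Pi$. So for $T$ large the maximizer is interior, and
\[
\nabla u_k(z_l)-\nabla u_k(\bar z)=4\kappa_kz_l,\qquad l=1,2 .
\]
Write $\mathsf Q_l$ and $\bar{\mathsf Q}$ for $\mathsf Q(\nabla_\theta u_k)$ at $z_l$ and $\bar z$. Then $|\mathsf Q_l-\bar{\mathsf Q}|\le16\kappa_k\|z_l\|/\eps$. By \eqref{eq:drift},
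\[
\E[\mathsf D_{k+1}\mid\cF_k]-\mathsf D_k=\frac1{2m}\Big(\mathsf D_k\bar{\mathsf Q}+\frac12\sum_{l=1}^2u_k(z_l)(\mathsf Q_l-\bar{\mathsf Q})\Big)+o(1/m).
\]
The first term is nonnegative because $\mathsf D_k\ge M_k\ge0$. By \eqref{eq:lip}, the right side is thus at least
\[
-\frac{C_1\kappa_k}m\big(u_k(0)^2+\Pi\big)-o(1/m)
\]
for a constant $C_1$ depending only on $\eps$. This is our choice of $C_1$. The term with $\Pi$ is cancelled by $\kappa_k-\kappa_{k+1}=C_1\kappa_k/m$. Using the same pair $(z_1,z_2)$ as a competitor for $M_{k+1}$, we obtain
\[
\E[M_{k+1}\mid\cF_k]\ge M_k-\frac{C_1\kappa}mu_k(0)^2-o(1/m).
\]
Summing over $k<\tau$ and using \eqref{eq:u0} gives $M_0\le\E M_\tau+C\kappa+o(1)$.

On the event $\tau=m'$, the conditional variance of $U^\theta$ given $\cF_{m'}$ is $O(N^{-1/2})$. So uniformly on $\mathcal B$,
\[
u_{m'}(z)=\eps^{-1}\big(a-\E[U^\theta\mid\cF_{m'}]\big)+o(1).
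\]
The main term is concave in $z$ by Lemma~\ref{lem:facts}(a), so $M_{m'}=o(1)$ on this event. Consequently
\[
M_0\le C\kappa+\frac C{\kappa J^2}+o(1).
\]
Take $z_l=(0,a_l)$, which lie in $\mathcal B$ for large $T$. By \eqref{eq:start}, the $\limsup$ in the proposition is at most $\kappa(a_1^2+a_2^2)+C\kappa+C/(\kappa J^2)$. Let $J\to\infty$ and then $\kappa\to0$. \qed

\section{Proofs of the applications}\label{sec:apps}

\subsection{Proof of Theorem~\ref{thm:LM}}
The rows are the boundaries of the $m=\binom n{d+1}$ possible $d$-faces, and $t=c/n$. Thus $N\sim\frac c{d+1}\binom nd$. The group $G(t)$ is the direct sum of $H$ and a free group of deterministic rank. We call the $(d-1)$-faces \emph{ridges}.

A face that has a ridge lying in no other present face lowers each $\ell_q$ by $1$. So $-L_q'(t)/m\ge e^{-c}-o(1)$, and Lemma~\ref{lem:basic} gives variances of order $n^d$. The rest of (ii) is Theorem~\ref{thm:main}(ii).

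For (i), let $\rho$ be the rational rank. Then
\[
\beta_{d-1}=\binom{n-1}d-\rho(S_t),\qquad\beta_d=|S_t|-\rho(S_t).
\]
For $c>c_d$ the limit in \eqref{eq:LP} is differentiable. Using $\gamma'=-\gamma(1-\gamma)^d/(1-cd\gamma(1-\gamma)^{d-1})$, its derivative is $(1-\gamma)^{d+1}/(d+1)$. By concavity of $R$, for each $d$-face $\sigma$ and each sequence $t'\sim c/n$,
\begin{equation}\label{eq:shadow}
\P(\Delta_\sigma\rho(S_{t'})=0)=1-R'(t')/m\longrightarrow(1-\gamma)^{d+1}.
\end{equation}
So the models are steady. Both $\rho$ and $(|S|-\rho)/2$ fall under Theorem~\ref{thm:general}, the latter being subordinate to $(|S|+\rho)/2$. Hence $\cE(\beta_j)=o(n^{d/2})$, and it remains to compute the variances.

Let $S=S_t$, and let $S'$ be obtained by keeping the status of each face with probability $s$ and resampling it otherwise. For deterministic rows, the identity $\E\Gamma=\sigma^2$ from \eqref{eq:ibp} reads
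\begin{equation}\label{eq:var}
\Var f(S)=t(1-t)\sum_\sigma\int_0^1\E[\Delta_\sigma f(S)\,\Delta_\sigma f(S')]\,ds .
\end{equation}
We evaluate this with the rooted collapse procedure used in \cite{LP}. Explore the faces of $S\cup S'$ other than $\sigma$ to a fixed depth, starting from the ridges of $\sigma$. With probability tending to $1$ we see a tree. In the limit, each ridge has Poisson$(cs)$ child faces lying in both $S$ and $S'$, and Poisson$(c(1-s))$ lying only in each one. Every child face has $d$ further ridges.

In either complex, declare that no ridge is $0$-free, and that a ridge is $(k+1)$-free if each of its child faces has a $k$-free further ridge. Suppose that a combination of present faces other than $\sigma$ has the same boundary as $\sigma$. By induction on $k$, all child faces of a $k$-free ridge have coefficient zero in it. So no ridge of $\sigma$ can be $k$-free. In other words, a $k$-free ridge of $\sigma$ forces $\Delta_\sigma\rho=1$.

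The probability $\gamma_k$ of being $k$-free satisfies $\gamma_0=0$ and $\gamma_{k+1}=e^{-c(1-\gamma_k)^d}$, so $\gamma_k\uparrow\gamma$. Comparing with \eqref{eq:shadow}, the event $\Delta_\sigma\rho=0$ agrees with the event that no ridge of $\sigma$ is $k$-free, up to an error in probability that vanishes as $n\to\infty$ and then $k\to\infty$.

Let $w_k$ be the probability that a ridge is $k$-free in both complexes. Then $y_k=1-2\gamma_k+w_k$ is the probability that it is $k$-free in neither. The Poisson description gives
\[
w_{k+1}=\exp\big(-2c(1-\gamma_k)^d+cs\,y_k^d\big)=\gamma_{k+1}^2e^{cs\,y_k^d}.
\]
The increasing limit $w=w(s)$ lies in $[\gamma^2,\gamma]$ and solves
\begin{equation}\label{eq:w}
cs=y^{-d}\log(w/\gamma^2),\qquad y=1-2\gamma+w .
\end{equation}
The derivative of the right side in $w$ has the sign of $y-dw\log(w/\gamma^2)$. This function is concave and is positive at $w=\gamma^2$. At $w=\gamma$ it equals $(1-\gamma)(1-cd\gamma(1-\gamma)^{d-1})$, which is nonnegative because $\gamma$ is the smallest fixed point. So \eqref{eq:w} defines an increasing bijection from $s\in[0,1]$ to $w\in[\gamma^2,\gamma]$.

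We conclude that $\P(\Delta_\sigma\rho(S)=\Delta_\sigma\rho(S')=0)\to y^{d+1}$. By \eqref{eq:var}, bounded convergence and integration by parts,
\[
\frac{\Var\beta_d}{\binom nd}\to\frac c{d+1}\int_0^1y^{d+1}ds=\frac c{d+1}(1-\gamma)^{d+1}-\int_{\gamma^2}^\gamma\log(w/\gamma^2)\,dw .
\]
The last integral is $c\gamma(1-\gamma)^d-\gamma(1-\gamma)$, so the limit is $\sigma_d^2$. It is positive since $y>0$. For $\beta_{d-1}$, the integrand $y^{d+1}$ is replaced by $1-2(1-\gamma)^{d+1}+y^{d+1}$. This gives $\sigma_{d-1}^2$, which is positive by (ii). \qed

\subsection{Proof of Theorem~\ref{thm:sparse}}
We use the rank formula \cite[Theorem 1.1]{CEGHR}, for $0$--$1$ matrices with Poisson$(c)$ row degrees and Poisson$(\alpha c)$ column degrees. It states that over every field the corank divided by $n$ converges in probability to
\[
\Psi_*(\alpha)=\max_{0\le x\le1}\Psi(\alpha,x),\qquad\Psi(\alpha,x)=\exp(-\alpha ce^{-cx})-\alpha\big(1-(1+cx)e^{-cx}\big).
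\]
The formula transfers to our matrix by the usual coupling. Given their degree sequences, both matrices are configuration models conditioned on simplicity, an event of probability bounded below. The sorted degree sequences differ by $o(n)$ in $\ell^1$, so the configuration models can be coupled to differ in $o(n)$ entries. Their ranks are concentrated, and one entry changes the rank by at most one. Since $\ell_\infty\le\ell_{p^i}\le\ell_p$, we get $\E\ell_q(G_n)/n\to\Psi_*(\alpha)$ for every modulus $q$.

Next we locate the corners of $\Psi_*$. The derivative $\partial_x\Psi$ has the sign of $A(x)-\alpha$, where $A(x)=c^{-1}e^{cx}\log(1/x)$. Here $(\log A)'=c-1/(x\log(1/x))$. At a critical point, with $y=e^{-cx}$,
\[
x=e^{-\alpha cy},\qquad\Psi=x+\alpha y+\alpha cxy-\alpha,\qquad\partial_\alpha\Psi=y-1 .
\]
If $c\le e$, then $A$ is strictly decreasing and the maximizer is unique.

If $c>e$, then $A$ decreases, increases and decreases again, and local maxima lie on the two decreasing branches. On the interval of $\alpha$ where both exist, the difference of their values is strictly monotone, since they have different $y$. So they tie for at most one $\alpha$. They do tie at $\alpha=1$. There the solution of $x=e^{-cx}$ has $cx>1$, so it lies on the increasing branch. The decreasing map $x\mapsto e^{-cx}$ then exchanges the other two critical points, and it preserves $\Psi$.

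Under our hypothesis the maximizer is therefore unique, and $\Psi_*$ is differentiable at $\alpha$ with derivative $y-1<0$.

Let $\psi_q(j)$ be the mean of $\ell_q$ for a matrix with $j$ rows. It is convex in $j$, so $\psi_q(j+1)-\psi_q(j)\to y-1$ whenever $j/n\to\alpha$. With $m=\lfloor\alpha n\rfloor$,
\[
L_q'(t)/m=\E[\psi_q(J+1)-\psi_q(J)],\qquad J\sim\mathrm{Binomial}(m-1,t).
\]
Hence the models are steady at $t=1$, and Theorem~\ref{thm:main}(i) applies.

For the variance, view the same matrix as $m$ rows conditioned to be nonzero, each kept with probability $t'=1-(1-c/n)^n\to1-e^{-c}$. The mean effect of one such row on $\rank(p^{i-1}G_n)=i\ell_{p^i}-(i-1)\ell_{p^{i-1}}$ is $(y-1)/t'+o(1)$. Lemma~\ref{lem:basic} then gives a variance of order $n$. \qed

\subsection{Proof of Theorem~\ref{thm:basis}}
Let $\rho$ be the matroid rank, let $U_e$ be the weights, and realize $S_t$ as $\{e:U_e\le t\}$. By the greedy algorithm,
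\[
W=\int_0^1(r-\rho(S_t))\,dt .
\]
Let $\tau_e$ be the first time at which $e$ lies in the span of $S_t\setminus\{e\}$, or $1$ if there is no such time. It is independent of $U_e$, and
\begin{equation}\label{eq:tau}
\rho(S_t)=\rho(S_t\setminus\{e\})+\one(U_e\le t<\tau_e),\qquad t<1 .
\end{equation}
By transitivity $\P(\tau_e>t)=R'(t)/m$ for $t<1$, so $\E\tau_e=s:=r/m$. When $2js<1$, the set $S_{2js}$ stochastically contains a union of $j$ independent copies of $S_{2s}$. With Markov's inequality this gives $\P(\tau_e>2js)\le2^{-j}$ for all $j\ge1$. In particular $\E\tau_e^2=O(s^2)$, and by the Paley--Zygmund inequality $\P(\tau_e>s/2)$ is bounded below by an absolute constant.

By \eqref{eq:tau}, the function $w\mapsto\E[W\mid U_e=w]$ has derivative $\P(\tau_e>w)$. Its variance is therefore at least a constant times $s^3$. Summing these orthogonal projections over $e$ shows that $\Var W$ is at least a constant times $ms^3=r^3/m^2$.

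For $0\le t\le1$, split $W=W'+W''$ into the integrals over $[0,t]$ and $[t,1]$. By \eqref{eq:tau} and the Efron--Stein inequality,
\[
\Var W''\le m\,\E\big[\tau_e^2\,\one(U_e<\tau_e,\ \tau_e>t)\big]=m\,\E\big[\tau_e^3\,\one(\tau_e>t)\big].
\]
With $t=0$ this gives $\Var W=O(ms^3)$. Now fix $\lambda\ge1$ and take $t=\min(\lambda s,1)$. Then $\Var W''\le\eta(\lambda)ms^3$, where $\eta(\lambda)\to0$ as $\lambda\to\infty$.

Given $S_t$, the variables $X_e=U_e/t$ for $e\in S_t$ are independent and uniform on $[0,1]$. We have $W'=t(r-\tilde\rho(S_t))$, where
\[
\tilde\rho(S)=\int_0^1\rho(\{e\in S:X_e\le x\})\,dx
\]
is a rank function. Its mean $\tilde R$ satisfies $v^2\tilde R'(v)=\int_0^vxR'(x)\,dx$, which increases in $v$. So for $\tilde\rho$ we have $\omega(t,\delta)\le(1-\delta)^{-2}-1\le6\delta$. Here $r\le N\le\lambda r$. Theorem~\ref{thm:general} with $\delta=N^{-1/4}$ gives
\[
\cE(W')=o(t\sqrt N)=o(\sqrt{ms^3})
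\]
for fixed $\lambda$. By \eqref{eq:perturb}, $\limsup\cE(W)/\sqrt{ms^3}\le2\sqrt{\eta(\lambda)}$. Let $\lambda\to\infty$. \qed

\end{document}
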